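\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\DontPrintSemicolon
\SetKwProg{Procedure}{Procedure}{}{}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tlink}{t_{\mathrm{link}}}
\newcommand{\tquery}{t_{\mathrm{query}}}
\newcommand{\op}[1]{\textup{\textsc{#1}}}

\title{Fully Dynamic Approximate Vertex Connectivity\\ in $n^{1/2+\delta}$ update time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every constant $\delta\in(0,1)$, we give a randomized algorithm that maintains an $O(1/\delta)$-approximation of the vertex connectivity of an undirected $n$-vertex graph under edge insertions and deletions in $O(n^{1/2+\delta})$ amortized update time. With $\Ot(\sqrt n)$ update time, the approximation factor is $O(\log n/\log\log n)$. Both bounds hold for all values of the connectivity, a setting in which the best published techniques we know of need time at least linear in $n$ per update.
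\end{abstract}

\section{Introduction}

The vertex connectivity $\kappa(G)$ of a graph $G$ is the least number of vertices whose failure disconnects it. Together with edge connectivity, it is the standard measure of how robust a network is. Its static complexity has been studied for more than fifty years, both exactly and approximately (e.g.,~\cite{Henzinger97,HRG00,CGK14}), and it can now be computed in almost-linear time~\cite{LNPSY21,CKLPPS22}.

In graphs that undergo edge insertions and deletions, the two measures are understood very differently. Edge connectivity can be maintained within a constant factor in polylogarithmic update time~\cite{TK00}. A $(1+o(1))$-approximation was obtained in $\Ot(\sqrt n)$ time~\cite{Thorup07} and later in $n^{o(1)}$ time~\cite{EHL25}, and even the exact value takes only $\Ot(n^{12/13})$ time~\cite{KK26}.\footnote{$\Ot(\cdot)$ hides factors polylogarithmic in $n$.} The literature on vertex connectivity concentrates on small constant values~\cite{EGIN97,HLT01} or on insertions only~\cite{Henzinger97,AHKR26}.

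For general values under both kinds of updates, known tools suggest two approaches. The first keeps a certificate with $\Ot(nk)$ edges for each scale $k$~\cite{GMT15} and runs the static algorithm on it every $\Theta(k)$ updates. This is accurate, but costs $n^{1+o(1)}$ per update. The second tests whether a random sample of the vertices induces a connected graph. This is fast, but sampling at rate $p$ can reduce the connectivity to about $\kappa p^2$~\cite{CGGHK17}, so the test only separates $k$ from roughly $k^2$. It is natural to ask whether a constant factor is possible in time polynomially smaller than $n$.

We answer this question affirmatively. Our starting point is the incremental maximum flow algorithm of Goranci and Henzinger~\cite{GH22}, which follows an idea of Gupta and Peng~\cite{GP13}. A quantity of size $k$ that changes by at most one per update only has to be recomputed every $\Theta(k)$ updates. This handles large values, while small values are left to a data structure whose cost grows with $k$. For vertex connectivity, recomputing from scratch is too slow, as we just saw. We show that a \emph{random spanning forest} can play the role of the stored solution, and that it is stable enough to be repaired with few operations. The repairs use a \emph{labeled cutset structure}, which finds an edge that leaves a given tree and has prescribed labels at its endpoints (see Section~\ref{sec:framework}).

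\begin{theorem}\label{thm:framework}
Let $G$ be an $n$-vertex graph that starts without edges and undergoes edge insertions and deletions. Let $k\ge 1$ and $B\in[\log^2 n,n]$ be integers such that $K:=2^{15}\lceil\log_B n\rceil k\le n/2$. Suppose that there is a labeled cutset structure for $K$ labels that
\begin{enumerate}
\itemsep0em
\item[\textup{(a)}] links and cuts trees in $\tlink$ time, and
\item[\textup{(b)}] answers queries in $\tquery$ time.
\end{enumerate}
Then there is an algorithm with amortized update time
\[ \Ot\left(B^4\cdot\frac{\tlink+K\cdot\tquery}{k}\right) \]
that after each update, with high probability, reports \op{High} if $\kappa(G)\ge 3K$ and \op{Low} if $\kappa(G)<k$.
\end{theorem}

We implement the structure in two ways. Keeping one copy of the sketches of Kapron, King and Mountjoy~\cite{KKM13} per pair of labels gives $\tlink=\Ot(K^2)$ and $\tquery=\Ot(1)$. Keeping one spanning forest per pair gives $\tlink=\Ot(1)$ and $\tquery=\Ot(n/K)$ (cf.\ Theorem~\ref{thm:cutset}). The resulting update times are $\Ot(B^4k)$ and $\Ot(B^4n/k)$, and switching between them at $k=\sqrt n$ leads to our main result.

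\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph that starts without edges and undergoes edge insertions and deletions. For every integer $B\in[\log^2 n,n]$, there is an algorithm that maintains, with high probability, an $O(\log_B n)$-approximation of $\kappa(G)$ in $\Ot(B^4\sqrt n)$ amortized update time and $O(1)$ query time. In particular, one can maintain
\begin{enumerate}
\itemsep0em
\item[\textup{(i)}] an $O(1/\delta)$-approximation in $O(n^{1/2+\delta})$ update time, for any constant $\delta\in(0,1)$, and
\item[\textup{(ii)}] an $O(\log n/\log\log n)$-approximation in $\Ot(\sqrt n)$ update time.
\end{enumerate}
\end{theorem}

Several other ingredients come from earlier work. Growing a forest in Bor\r{u}vka rounds with independent sketches is from~\cite{AGM12,KKM13}, and detecting a small cut through its probability of surviving random contractions is due to Karger~\cite{Karger93}. Censor-Hillel, Ghaffari and Kuhn~\cite{CGK14} join the components of a random dominating set along disjoint paths in their static $O(\log n)$-approximation. Hashing vertices while preserving a large matching appears in~\cite{AKLY16,CCEHMMV16}. Finally, we evaluate greedy matchings locally, using a theorem and a variant of a gadget of Behnezhad~\cite{Behnezhad21}.

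Our algorithm maintains only the value and assumes an oblivious adversary, and we have not tried to optimize its constants. We do not know whether a constant factor is possible in subpolynomial update time.

\section{Preliminaries}

We first fix the model and then collect the results that we use.

\paragraph{The Model.}
Graphs are simple and undirected. The vertex set $V$ has size $n$, which we assume to exceed a suitable constant. The update sequence is fixed independently of the algorithm's random choices, and $G_t$ denotes the graph after $t$ updates. \emph{With high probability} means that each individual answer, and the bound on the running time, is correct with probability at least $1-n^{-c}$, for any desired constant $c$. We write $[K]=\{1,\dots,K\}$. An edge \emph{leaves} a set $S\subseteq V$ if exactly one of its endpoints lies in $S$. That endpoint is the \emph{inner} one, and the other is the \emph{outer} one.

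\paragraph{Vertex Connectivity.}
A \emph{separator} of $G$ is a possibly empty set $W\subseteq V$ such that $G-W$ is disconnected. The vertex connectivity $\kappa(G)$ is the minimum size of a separator, or $n-1$ if $G$ is complete. It is at most the minimum degree. A number $\tilde\kappa$ is an \emph{$\alpha$-approximation} if $\tilde\kappa\le\kappa(G)\le\alpha\tilde\kappa$. The next two statements are classical; see, e.g.,~\cite{Diestel17}.

\begin{lemma}[Menger]\label{lem:menger}
Any two distinct vertices of $G$ are joined by $\kappa(G)$ distinct paths that have no vertices in common other than their two ends.
\end{lemma}

\begin{fact}\label{fact:stable}
Inserting or deleting an edge changes $\kappa(G)$ by at most one.
\end{fact}

\paragraph{Dynamic Forests.}
We identify a tree of a forest with its vertex set. Euler tour trees~\cite{HK99} support linking, cutting and finding the tree of a vertex in $O(\log n)$ time. They also maintain aggregates over each tree, such as a minimum or an exclusive-or. We use the following result as well.

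\begin{theorem}[\cite{HLT01}]\label{thm:hlt}
A spanning forest of a graph that starts without edges can be maintained deterministically under edge insertions and deletions in $O(\log^2 n)$ amortized update time.
\end{theorem}

\paragraph{Greedy Matchings.}
Let $\nu(H)$ be the size of a maximum matching of a graph $H$. Given an order $\pi$ of the edges of $H$, the \emph{greedy matching} scans the edges in this order and takes each edge whose endpoints are both still unmatched. The partner of a single vertex can be found with two procedures, both of which scan edges in the order $\pi$.
\begin{itemize}
\itemsep0em
\item $\op{Partner}(v)$ scans the edges $e=\{v,u\}$ at $v$ and returns the first $u$ for which $\op{Free}(e,u)$ is true. If there is no such $u$, it reports that $v$ is unmatched.
\item $\op{Free}(e,u)$ scans the edges $f=\{u,w\}$ that precede $e$, and returns false as soon as some $\op{Free}(f,w)$ is true. Otherwise it returns true. Its answers are memoized.
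\end{itemize}
The following bound, which builds on~\cite{NO08,YYI12}, says that this is cheap on average.

\begin{theorem}[\cite{Behnezhad21}]\label{thm:greedy}
$\op{Partner}(v)$ finds the partner of $v$ in the greedy matching. If $\pi$ is uniformly random and $q(v)$ is the total number of calls to \op{Free} caused by $\op{Partner}(v)$, then $\sum_{v\in V(H)}\Ex[q(v)]=O(|E(H)|\log|V(H)|)$.
\end{theorem}

\section{A framework for Fully Dynamic Approximate Vertex Connectivity}\label{sec:framework}

This section proves Theorem~\ref{thm:framework}. We maintain a random forest $F\subseteq G$ that is likely to be a spanning tree when $\kappa(G)$ is large, and has a noticeable chance of being disconnected when $\kappa(G)$ is small.

The forest grows in rounds, in which each tree tries to select an edge that leaves it. The edge is drawn from a matching of size $\Theta(K)$, in such a way that a fixed vertex is touched in a round with probability only $O(1/K)$. This has two effects. First, all rounds may miss a separator of size $O(k)$, and then $F$ stays disconnected. Second, a deletion hits $F$ with probability $\Ot(1/k)$, so $k$ updates cause very little damage. A small tree has no large matching leaving it. To deal with this, we sample a set of \emph{centers}, attach trees to them, and allow a center to take part in any number of matching edges.

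We use the parameters
\[ r=\lceil\log_B n\rceil,\qquad R=\lceil 1024\ln B\rceil,\qquad C=2^{15}r,\qquad K=Ck,\qquad p=1-n^{-3/K}, \]
and, for $j\in[r]$,
\[ T_j=kB^{r-j},\qquad N_j=B^{r-j+3}. \]
Note that $p\le 3\ln n/K$, $\ln n\le r\ln B$, $R\le 1025\ln B$, and $rR=O(\log n)$. At the start, each vertex becomes a center independently with probability $p$. We denote the set of centers by $Z$.

\paragraph{Labeled Cutsets.}
A \emph{random labeling} assigns a label in $[K]$ to each of the two ends of every edge. Every vertex $v\notin Z$ draws one label $h(v)$, which it uses for all of its edges. A center draws a new label for each incident edge when that edge is inserted. All draws are uniform and independent. An edge whose labels are $a\ne b$ has \emph{type} $\{a,b\}$, and an edge with two equal labels has no type.

A \emph{labeled cutset structure} stores $G$ with a random labeling, together with a forest $F$. It is initialized in $\Ot(n(\tlink+K))$ time and offers these operations:
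\begin{itemize}
\itemsep0em
\item $\op{Insert}(e)$, $\op{Delete}(e)$: Update $G$, in $\Ot(1)$ amortized time.
\item $\op{Link}(e)$, $\op{Cut}(e)$: Update $F$, in $\tlink$ time.
\item $\op{Cross}(S,\{a,b\})$: Given a tree $S$ of $F$, return either an edge of $G$ of type $\{a,b\}$ that leaves $S$, or $\bot$, in $\tquery$ time.
\end{itemize}
The structure may use private random bits. We require that the answer of \op{Cross} is determined by the set $S$, the type, the sequence of labeled updates to $G$, and these bits. In particular, it does not depend on the history of $F$. For a fixed set, type and sequence, the probability of returning $\bot$ although a suitable edge exists must be at most $n^{-3}$. The \emph{label graph} $Q_S$ of a tree $S$ has vertex set $[K]$, and it contains the edge $\{a,b\}$ iff $\op{Cross}(S,\{a,b\})\neq\bot$.

\paragraph{Edge Selection.}
On top of such a structure, Section~\ref{sec:select} builds a procedure $\op{Select}(S,z)$. It takes a tree $S$ and a label $z$, and returns an edge leaving $S$ or $\bot$ in $\Ot(K\cdot\tquery)$ time. Its only source of randomness is an order $\pi$, which is drawn once in $\Ot(K^2)$ time. By Lemma~\ref{lem:select}, the following holds for every state of the structure and every tree $S$.
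\begin{enumerate}
\itemsep0em
\item[(S1)] For every $\pi$, an edge returned by $\op{Select}(S,z)$ has label $z$ at its outer endpoint, and the edges returned for different values of $z$ have disjoint types.
\item[(S2)] For independent and uniform $\pi$ and $z$, an edge is returned with probability at least $\frac{\nu(Q_S)}{2K}-\frac1{64}$.
\end{enumerate}

\paragraph{The Algorithm.}
We first describe a single \emph{copy} of the algorithm. It has $r$ levels with $R$ rounds each, and it maintains:
\begin{itemize}
\itemsep0em
\item the number $t$ of updates so far, the set $Z$, and the neighbors in $Z$ of each vertex,
\item an initially empty forest $F\subseteq G$, each of whose edges has a level in $[r]$,
\item for each round $(j,\rho)\in[r]\times[R]$, a labeled cutset structure for $G$ and $F$ with its own labeling, private bits and order $\pi$, all independent of those of the other rounds.
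\end{itemize}
We store $F$ in Euler tour trees and keep a list of its trees. For each tree we know its smallest vertex and whether it contains a center. Let $X(F)$ be the number of trees minus one.

Every $T_j$ updates, the levels $j,\dots,r$ are discarded and built again. To build a level, we first attach the trees without a center to centers, and then run the $R$ rounds. All trees use the same random label $z$ within a round. If there are too many trees, the level is \emph{skipped}. Algorithm~\ref{alg:copy} gives the details.

\begin{algorithm}[t]
\caption{Random Spanning Forest (one copy)}\label{alg:copy}
\Procedure{\op{Update}$(e)$}{
  Set $t\gets t+1$ and pass the update to all cutset structures\;
  \lIf{$e$ is being deleted and $e\in F$}{remove $e$ from $F$}
  \If{$k$ divides $t$}{
    Let $i$ be the smallest index such that $T_i$ divides $t$\;
    Remove all edges of levels $i,\dots,r$ from $F$\;
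    \lFor{$j=i,\dots,r$}{\op{Build}$(j)$}
  }
}
\Procedure{\op{Build}$(j)$}{
  \lIf{$X(F)>N_j$}{\Return}
  \ForEach{tree $S$ of $F$ without a center}{
    \If{the smallest vertex $v$ of $S$ has a neighbor in $Z$}{
      Add the edge from $v$ to its smallest neighbor in $Z$ to $F$, at level $j$\label{line:attach}\;
    }
  }
  \For{$\rho=1,\dots,R$}{
    Draw a fresh uniform label $z\in[K]$\;
    Call $\op{Select}(S,z)$ in the structure of round $(j,\rho)$, for every tree $S$ of $F$\;
    Add the returned edges to $F$ at level $j$, in lexicographic order, omitting those that would close a cycle\;
  }
}
\end{algorithm}

The full algorithm runs $\Theta(B\log n)$ independent copies. Whenever $k$ divides $t$, it sets its answer to \op{High} if the fraction of copies with a disconnected forest is below $6/B$, and to \op{Low} otherwise. At all other times it repeats its previous answer. As long as $t<nk$, it only records the updates and answers \op{Low}. At time $nk$ it initializes the copies and feeds them the recorded updates.

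\begin{theorem}[Restatement of Theorem~\ref{thm:framework}]
Let $k\ge 1$ and $B\in[\log^2 n,n]$ be integers with $K=2^{15}\lceil\log_B n\rceil k\le n/2$. Given a labeled cutset structure for $K$ labels with times $\tlink$ and $\tquery$, the algorithm above has amortized update time $\Ot(B^4(\tlink+K\cdot\tquery)/k)$. After each update, with high probability, it reports \op{High} if $\kappa(G)\ge 3K$ and \op{Low} if $\kappa(G)<k$.
\end{theorem}

\begin{proof}
We begin with correctness. Fix one copy and a time $t\ge nk$ divisible by $k$. We will show that
\begin{align}
\kappa(G_t)<2k\quad&\Longrightarrow\quad\Pr[F\text{ is disconnected at time }t]\ge B^{-1/2},\label{eq:low}\\
\kappa(G_t)\ge 2K\quad&\Longrightarrow\quad\Pr[F\text{ is disconnected at time }t]\le 3/B.\label{eq:high}
\end{align}

Let $t_j$ be the largest multiple of $T_j$ that is at most $t$. Since $T_1<nk$ and $T_{j+1}$ divides $T_j$, we have $0<t_1\le\dots\le t_r=t$. The call $\op{Build}(j)$ at time $t_j$ starts from the edges that were added by the calls $\op{Build}(i)$ at times $t_i$, for $i<j$, and have not been deleted since. Hence only these $r$ calls affect the forest at time $t$. From now on, ``level $j$'' and ``round $(j,\rho)$'' refer to them.

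All ties are broken canonically, and \op{Cross} does not depend on the history of $F$. By induction, the forest at the start of a round is therefore determined by $Z$ and by the random choices of the earlier rounds. In particular, \emph{it is independent of the round's own labeling, private bits, order $\pi$ and label $z$}.

\medskip\noindent\emph{Small connectivity.}
Suppose that $\kappa(G_t)<2k$. Since $2k<n-1$, the graph $G_t$ has a separator $W$ with $|W|<2k$. With probability at least $(1-p)^{2k}=n^{-6/C}$, no vertex of $W$ is a center. We condition on this.

Consider a round and a vertex $v\in W$, and fix everything that was drawn before $z$. By (S1), $v$ can be the outer endpoint of a selected edge only if $z=h(v)$. It can be the inner endpoint only in the call for its own tree. The type of the returned edge then contains $h(v)$, which by (S1) happens for at most one value of $z$. Thus the round selects an edge touching $W$ with probability at most $2|W|/K\le 4/C$. The probability that $W$ contains no center and is touched in no round is therefore at least
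\[ n^{-6/C}\Big(1-\frac4C\Big)^{rR}\ \ge\ \exp\Big(-\frac{6\ln n+8rR}{C}\Big)\ \ge\ \exp\Big(-\frac{8206\,r\ln B}{2^{15}r}\Big)\ \ge\ B^{-1/2}. \]
In this event, a vertex $v\in W$ receives forest edges only in line~\ref{line:attach}. Such an edge joins $v$ to a center. As long as it is present, the tree of $v$ has a center, so $v$ receives no second edge. Hence all vertices of $W$ have degree at most one in $F$ at time $t$. A path in $F\subseteq G_t$ between two components of $G_t-W$ would need an internal vertex in $W$. So $F$ is disconnected, which proves~\eqref{eq:low}.

\medskip\noindent\emph{Large connectivity.}
Suppose that $\kappa(G_t)\ge 2K$. Let $\mathcal D$ be the event that, for every $j\in[r]$, every vertex of degree at least $K$ in $G_{t_j}$ is adjacent in $G_{t_j}$ to a center. It fails with probability at most $rn(1-p)^K=r/n^2\le 1/B$. Let $\mathcal A_j$ be the event that $\mathcal D$ holds and none of the levels $1,\dots,j$ is skipped. This event is determined before the rounds of level $j$ begin. Since $N_1\ge n$, we have $\mathcal A_1=\mathcal D$. We proceed in four steps, the first three of which assume $\mathcal A_j$.

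(1) \emph{Most trees are good.} Level $j$ works in the older graph $G_{t_j}$. Call an edge of $G_t$ \emph{missing} if it is not in $G_{t_j}$. There are at most $t-t_j$ missing edges. Call a tree \emph{good} if it contains a center, some other tree contains a center, and at most $K$ missing edges leave it.

Suppose that a tree still has no center when the rounds begin. By $\mathcal D$, its smallest vertex has degree less than $K$ in $G_{t_j}$. That vertex has degree at least $2K$ in $G_t$, so more than $K$ of its edges are missing. There are thus at most $2(t-t_j)/K$ trees without a center, and merging trees cannot increase this number. Similarly, at most $2(t-t_j)/K$ trees are left by more than $K$ missing edges. Finally, at most one tree is the only tree with a center. So at the start of each round of level $j$ there are at least $X(F)-b_j$ good trees, where
\[ b_j:=4(t-t_j)/K. \]

(2) \emph{A good tree $S$ selects an edge with probability at least $1/128$.} Here we condition on $Z$ and on the earlier rounds, which fixes $S$. Apply Lemma~\ref{lem:menger} in $G_t$ to a center in $S$ and a center outside $S$. From each of $2K$ of the paths, take one edge that leaves $S$. These edges are distinct, and any endpoint shared by two of them is a center. At least $K$ of them are in $G_{t_j}$, and we keep exactly $K/8$ of those.

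By the definition of a random labeling, the $K/4$ labels of the kept edges are independent and uniform. Each of them coincides with another one with probability at most $1/4$. In expectation, at least $K/16$ of the edges therefore have two labels that occur only once. The types of these edges form a matching of $Q_S$, unless \op{Cross} errs on $S$ for some type. For every labeling, this has probability at most $K^2n^{-3}\le 1/n$. Hence $\Ex[\nu(Q_S)]\ge(1-1/n)K/16$. By (S2), $S$ selects an edge with probability at least $(1-1/n)/32-1/64\ge 1/128$.

(3) \emph{Few trees remain after the level.} If $s$ trees select an edge in a round, each of them is merged with another tree, so $X(F)$ drops by at least $s/2$. By (1) and (2), a round takes the value $X=X(F)$ to a value $X'$ with
\[ \Ex[X']-b_j\le\Big(1-\frac1{256}\Big)(X-b_j). \]
We have $X\le N_j$ at the start, and $(1-1/256)^R\le B^{-4}$. So the value $X_j$ of $X(F)$ at the end of level $j$ satisfies
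\[ \Ex[X_j\mid\mathcal A_j]\le b_j+B^{-4}N_j=b_j+B^{r-j-1}. \]
Since $b_j\le 4T_j/K=4B^{r-j}/C$ and $b_r=0$, this gives
\begin{equation}\label{eq:after}
\Ex[X_j\mid\mathcal A_j]\le B^{r-j}\qquad\text{and}\qquad\Ex[X_r\mid\mathcal A_r]\le 1/B.
\end{equation}

(4) \emph{The forest is stable.} Let $j<r$, and let $Y_j$ be the number of edges that are in $F$ at the end of level $j$ and are deleted during $(t_j,t_{j+1}]$. Level $j+1$ starts with $X(F)=X_j+Y_j$. A fixed edge can be in $F$ only if one of its endpoints is a center, or if one of its endpoints has the label $z$ in some round. The probability of this is at most
\[ 2p+\frac{2rR}{K}\ \le\ \frac{6\ln n+2rR}{K}\ \le\ \frac{2056\,r\ln B}{2^{15}rk}\ \le\ \frac{\ln B}{k}. \]
There are at most $T_j$ deletions during $(t_j,t_{j+1}]$, and they are fixed in advance. Thus $\Ex[Y_j]\le B^{r-j}\ln B$. By~\eqref{eq:after} and Markov's inequality,
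\[ \Pr[\mathcal A_j\setminus\mathcal A_{j+1}]\le\frac{B^{r-j}(1+\ln B)}{N_{j+1}}\le\frac{2\ln B}{B^2}. \]
Since $(r-1)\ln B\le\ln n$, these probabilities sum to at most $2\ln n/B^2\le 1/B$. Together with the bound for $\mathcal D$, the event $\mathcal A_r$ fails with probability at most $2/B$. Given $\mathcal A_r$, we have $X_r\ge1$ with probability at most $1/B$, again by~\eqref{eq:after}. This proves~\eqref{eq:high}.

\medskip\noindent\emph{The reported answer.}
We have $B^{-1/2}\ge 12/B$. By Chernoff bounds over the $\Theta(B\log n)$ copies, the answer computed at time $t$ is, with high probability, \op{Low} if $\kappa(G_t)<2k$ and \op{High} if $\kappa(G_t)\ge 2K$. This answer is used at the times $t'\in[t,t+k)$. By Fact~\ref{fact:stable}, $\kappa(G_{t'})<k$ implies $\kappa(G_t)<2k$, and $\kappa(G_{t'})\ge 3K$ implies $\kappa(G_t)\ge 2K$. Before time $nk$ the minimum degree is below $2k$, so \op{Low} is a valid answer.

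\medskip\noindent\emph{Running time.}
Consider one copy. Passing an update to its $rR$ structures takes $\Ot(1)$ amortized time. Adding an edge to $F$ takes $\Ot(\tlink)$ time, and we charge its later removal to this step. A skipped call of \op{Build} takes constant time. Any other call $\op{Build}(j)$ adds at most $N_j$ edges and invokes \op{Select} at most $R(N_j+1)$ times, so it takes $\Ot(N_j(\tlink+K\cdot\tquery))$ time. It occurs once every $T_j$ updates, and $N_j/T_j=B^3/k$. The initialization takes $\Ot(n(\tlink+K))$ time, which we charge to the first $nk$ updates. Summing over the $r$ levels and the $\Theta(B\log n)$ copies yields the stated bound.
\end{proof}

\section{Local Edge Selection}\label{sec:select}

We now construct the procedure \op{Select}. A direct approach would compute a maximal matching of $Q_S$ and look up the partner of $z$. This takes $\Theta(K^2)$ queries, which is too many when $k$ is large. We instead evaluate a random greedy matching only at $z$.

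Theorem~\ref{thm:greedy} counts the edges that this evaluation visits, but we also pay for every non-edge of $Q_S$ that we query. Following~\cite{Behnezhad21}, we turn the non-edges into edges to auxiliary vertices, which are rarely available as partners.

\paragraph{The Auxiliary Graph.}
The graph $H_S$ has the labels $a\in[K]$ as vertices, one \emph{shadow} $a'$ for each label, and $64K$ \emph{leaves} for each shadow. Its \emph{candidate edges} are the pairs $\{a,b\}$ and $\{a,b'\}$ for all labels $a\ne b$, and the pairs that join a shadow to one of its leaves. All leaf edges belong to $H_S$. For labels $a\ne b$, the graph $H_S$ contains $\{a,b\}$ if this is an edge of $Q_S$. Otherwise it contains $\{a,b'\}$ and $\{a',b\}$.

One call of \op{Cross} decides whether a candidate belongs to $H_S$. At every vertex, at least half of the incident candidates do. Moreover, the $O(K^2)$ candidates do not depend on $S$. At initialization we draw a uniformly random order $\pi$ of them, and store at each vertex the sorted list of its candidates. Let $M$ be the greedy matching of $H_S$ for the order induced by $\pi$.

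\paragraph{The Algorithm.}
We run $\op{Partner}(z)$ on $H_S$. To scan the edges at a vertex, we scan its list and test each candidate. We give up after $c_0K\log^2 n$ tests, where $c_0$ is a sufficiently large constant. If $z$ is matched to another label, we fetch an edge of the corresponding type. See Algorithm~\ref{alg:select}.

\begin{algorithm}[ht]
\caption{Local Edge Selection}\label{alg:select}
\Procedure{\op{Select}$(S,z)$}{
  Run $\op{Partner}(z)$ on $H_S$ for at most $c_0K\log^2 n$ tests\;
  \If{the run finishes and returns a label $b\in[K]$}{
    Set $e\gets\op{Cross}(S,\{z,b\})$\;
    \lIf{the outer endpoint of $e$ has label $z$}{\Return $e$}
  }
  \Return $\bot$\;
}
\end{algorithm}

For correctness, let $M'=M\cap E(Q_S)$, which does not depend on $z$. Each $\{a,b\}\in M'$ determines one edge $\op{Cross}(S,\{a,b\})$. If we never gave up, this edge would be returned for exactly one value of $z$, namely the label of its outer endpoint, and no other edges would be returned. Since $M'$ is a matching, (S1) follows. It also follows that, without the limit on tests, an edge is returned with probability $\Ex[|M'|]/K$.

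A shadow can be matched to a label only if its first edge in $H_S$ is not a leaf edge, which has probability at most $1/64$. So in expectation at most $K/64$ labels are matched to shadows. Since $M$ is maximal, the matched labels cover all edges of $Q_S$, and hence there are at least $\nu(Q_S)$ of them. It follows that
\[ \frac{\Ex[|M'|]}{K}\ \ge\ \frac{\nu(Q_S)-K/64}{2K}\ =\ \frac{\nu(Q_S)}{2K}-\frac1{128}. \]

To obtain (S2), we show that we give up with probability at most $1/128$. The order induced on $E(H_S)$ is uniform, and $H_S$ has $O(K^2)$ vertices and edges. Theorem~\ref{thm:greedy} therefore gives $\Ex[q(z)]=O(K\log n)$ for a uniform $z\in[K]$. By Markov's inequality, $q(z)=O(K\log n)$ with probability at least $1-1/256$.

Next, any $s$ given positions of a list all hold candidates outside $H_S$ with probability at most $2^{-s}$. By a union bound over the $O(K^2)$ starting positions, with probability at least $1-1/256$ every run of such candidates has length $O(\log n)$. In that case each scan performs $O(\log n)$ tests per call that it makes, plus $O(\log n)$ further tests. The total is $O((q(z)+1)\log n)=O(K\log^2 n)$ tests, which is within the limit.

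The limit on tests also bounds the running time, as every call to \op{Free} is preceded by a test and the memoized answers can be kept in a search tree. We have shown the following.

\begin{lemma}\label{lem:select}
After $\Ot(K^2)$ time for drawing $\pi$, the procedure $\op{Select}(S,z)$ runs in $\Ot(K\cdot\tquery)$ time and satisfies \textup{(S1)} and \textup{(S2)}.
\end{lemma}

\section{Dynamic Labeled Cutsets}\label{sec:cutset}

Finally, we give the two implementations of the labeled cutset structure and derive Theorem~\ref{thm:main}. Both implementations treat each type separately, so an update to $G$ concerns at most one of their $O(K^2)$ parts.

\paragraph{Small Thresholds.}
For each type we use the cutset sketch of~\cite{KKM13}, which we briefly recall. Every edge is named by the ordered pair of its endpoints, smaller one first. For each $i=0,\dots,\lceil 2\log_2 n\rceil$ we keep $\Theta(\log n)$ independent samples, each of which contains an edge of the type with probability $2^{-i}$. These choices are made when the edge is inserted, and they are the private random bits.

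For each sample, every vertex stores the exclusive-or of the names of its sampled edges. A copy of $F$ in Euler tour trees maintains the exclusive-or of these values over each tree. Edges inside a tree $S$ cancel. So if a sample contains exactly one edge leaving $S$, then the value stored for $S$ is the name of that edge.

\op{Cross} examines the $O(\log^2 n)$ values of $S$ in a fixed order. It returns the first one that names a current edge of the required type leaving $S$, and $\bot$ if there is none. Suppose that there are $d\ge1$ such edges. For $i=\lceil\log_2 d\rceil$, each sample contains exactly one of them with constant probability, so the error probability is at most $n^{-3}$. The values of $S$ do not depend on the history of $F$.

Edge updates and queries take $\Ot(1)$ time. A link or a cut is performed once for every type and takes $\Ot(K^2)$ time. The initialization takes $\Ot(nK^2)$ time.

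\paragraph{Large Thresholds.}
All edges of type $\{a,b\}$ have their endpoints in $V_{ab}=h^{-1}(a)\cup h^{-1}(b)\cup Z$. Since $p\le 3\ln n/K$ and $K\le n$, Chernoff bounds show that all these sets have size $\Ot(n/K)$ with high probability. Using Theorem~\ref{thm:hlt}, we maintain a spanning forest $F_{ab}$ of the graph on $V_{ab}$ formed by the edges of type $\{a,b\}$. We store the forest $F$ only once.

$\op{Cross}(S,\{a,b\})$ scans $F_{ab}$ and returns the lexicographically smallest of its edges that leaves $S$, or $\bot$ if there is none. If any edge of this type leaves $S$, then the path between its endpoints in $F_{ab}$ also contains an edge leaving $S$. Hence the answer is always correct. It is determined by $S$, the type and the labeled updates, because the algorithm of Theorem~\ref{thm:hlt} is deterministic.

A query takes $\Ot(n/K)$ time, edge updates take $\Ot(1)$ amortized time, and links and cuts take $\Ot(1)$ time. The initialization takes $\Ot(K^2\cdot n/K)=\Ot(nK)$ time.

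\begin{theorem}\label{thm:cutset}
There is a labeled cutset structure for $K$ labels with $\tlink=\Ot(K^2)$ and $\tquery=\Ot(1)$. There is also one with $\tlink=\Ot(1)$ and, with high probability, $\tquery=\Ot(n/K)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=2^{15}\lceil\log_B n\rceil$. We run the algorithm of Theorem~\ref{thm:framework} for every $k=1,2,4,\dots$ with $Ck\le n/2$. We also use Theorem~\ref{thm:hlt} to decide whether $G$ is connected. If it is not, we set $\tilde\kappa=0$. Otherwise, $\tilde\kappa$ is the largest $k$ for which \op{High} is reported, or $1$ if there is no such $k$. We store $\tilde\kappa$ after each update, so a query takes constant time.

Suppose that $G$ is connected and that all current reports are correct, which holds with high probability. Then $\tilde\kappa\le\kappa(G)$. For the threshold $k=2\tilde\kappa$, either \op{Low} is reported or $Ck>n/2$. In both cases $\kappa(G)<3Ck=6C\tilde\kappa$. Thus $\tilde\kappa$ is an $O(\log_B n)$-approximation.

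For $k\le\sqrt n$ we use the first structure of Theorem~\ref{thm:cutset}, and for $k>\sqrt n$ we use the second. Since $K=\Ot(k)$, threshold $k$ has amortized update time $\Ot(B^4\min\{k,n/k\})$. The sum over all thresholds is $\Ot(B^4\sqrt n)$. Choosing $B=\lceil n^{\delta/5}\rceil$ gives (i), and choosing $B=\lceil\log^2 n\rceil$ gives (ii).
\end{proof}

\end{document}
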